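\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\tr}[1]{\left\langle #1\right\rangle}

\title{The distribution of the number of Hamilton cycles\\ in sparse random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Kwan and Sudakov determined the typical number of Hamilton cycles in a sparse random digraph up to a factor $e^{o(n)}$. We find its limiting distribution. With $n$ vertices and $m$ edges, where $n\log n+\omega(n)\le m=O(n^{3/2})$, the logarithm of this number is asymptotically normal, with standard deviation $n^{3/2}/m$ and an explicit centre. The same is true at the hitting time for Hamiltonicity. This extends a theorem of Janson from $m$ of order $n^{3/2}$ down to the threshold. We also show that, at the hitting time and at every density above the threshold, typically an $(e+o(1))/n$ fraction of the 1-factors are Hamilton cycles.
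\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} of a digraph is a directed cycle through all its vertices. Once a random graph or digraph is known to have such a cycle, it is natural to ask how many it has. For sparse undirected random graphs, Cooper and Frieze \cite{CF} gave an early lower bound. Glebov and Krivelevich \cite{GK} later found the number up to a factor $e^{o(n)}$, from the hitting time onwards.

To discuss the directed case, order the $N=n(n-1)$ possible edges on $[n]$ uniformly at random, and let $D_m$ consist of the first $m$. Let $m_*$ be the least $m$ for which $D_m$ has no vertex of in-degree or out-degree zero. Write $H(D)$ for the number of Hamilton cycles of $D$, and put
\[
\mu_m=\E H(D_m)=(n-1)!\,\frac{(m)_n}{(N)_n}.
\]
Frieze \cite{Fri} proved that a.a.s.\ $H(D_{m_*})>0$. Following results for larger $m$ in \cite{FKL,FL}, Ferber, Kwan and Sudakov \cite{FKS} showed that a.a.s.\ $H(D_m)=e^{o(n)}\mu_m$ when $m=n\log n+\omega(n)$, and also when $m=m_*$. (For recent estimates of the same precision in hypergraphs, see Le\'on and Liu \cite{LL}.) Much more is known for denser digraphs. Janson \cite{Jan} showed that $H(D_m)$ is asymptotically log-normal when $m$ has order $n^{3/2}$, and asymptotically normal when $m$ is larger but not too close to $N$; see also Gao \cite{Gao}. For $m\ll n^{3/2}$ we know of no limit law, and near the threshold we know of no estimate better than that of \cite{FKS}.

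We obtain the limit law throughout the missing range. Its centre is given by a recursion. For real $s\ge2$, let $\kappa=\max(1,\Poi(s))$. Starting from $X^{(0)}=1$, define
\[
X^{(k+1)}=\frac1{X^{(k)}_1+\dots+X^{(k)}_\kappa},
\]
where the $X_i^{(k)}$ are copies of $X^{(k)}$, independent of each other and of $\kappa$. With $X_0,X_1,\dots$ independent copies of $X^{(\lceil s\rceil)}$, set
\[
\lambda(s)=\E\log\Big(1+\frac{X_0}{X_1+\dots+X_\kappa}\Big),\qquad
\gamma(d)=\int_d^\infty\big(\lambda(s)+\log(1-1/s)\big)\,ds.
\]

\begin{thm}\label{thm:clt}
Suppose that $m=n\log n+\omega(n)$ and $m=O(n^{3/2})$, or that $m=m_*$. Let $d=m/n$. Then
\[
\frac{\log H(D_m)-\log\mu_m+n\gamma(d)}{\sqrt n/d}
\]
converges in distribution to a standard normal. Moreover $\gamma(d)=\frac1{2d^2}+O(d^{-5/2})$ as $d\to\infty$.
\end{thm}

In particular, if also $m\ll n^{3/2}$, then a.a.s.
\[
H(D_m)=\mu_m\exp\big(-(1/2+o(1))\,n^3/m^2\big).
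\]
Theorem~\ref{thm:clt} rules out any deterministic estimate that is correct to within a factor $1+o(1)$. There is, however, a formula of this accuracy in terms of $\per(D)$, the number of \emph{1-factors} of $D$ (spanning unions of disjoint directed cycles).

\begin{thm}\label{thm:per}
If $m=n\log n+\omega(n)$ or $m=m_*$, then a.a.s.
\[
H(D_m)=(e+o(1))\,\frac{\per(D_m)}n>0.
\]
\end{thm}

At the hitting time, Theorem~\ref{thm:clt} has a random centre. With a deterministic centre, the fluctuation of $m_*$ dominates and the limit is a Gumbel law.

\begin{cor}\label{cor:gumbel}
For each real $x$,
\[
\Pr\Big(H(D_{m_*})\le\Big(\frac{\log n}e\Big)^ne^{xn/\log n}\Big)\to\exp\big(-2e^{-x-1/2}\big).
\]
\end{cor}

Our proofs do not use the results of \cite{Fri,FKS}. They combine a second moment computation on the symmetric group with a quantitative cavity method for perfect matchings.

\subsection{Notation}

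Asymptotic notation refers to $n\to\infty$ and is uniform in $d$, and ``a.a.s.'' means with probability $1-o(1)$. Logarithms are natural, and $(x)_n=x(x-1)\cdots(x-n+1)$. The letter $C$ denotes a constant that may change from line to line. The two parts of a bipartite graph $G$ are called \emph{rows} and \emph{columns}. We write $\per(G)$ for its number of perfect matchings, $G-w$ for the result of deleting a vertex $w$, and $N(S)$ for the neighbourhood of a set $S$.

\section{Proof outline and ingredients}

We identify digraphs on $[n]$, loops allowed, with bipartite graphs having $n$ rows and $n$ columns. Order all $n^2$ pairs at random. Let $G_j$ consist of the first $j$ pairs, and $D_j$ of the first $j$ that are not loops. Let $\tau$ be the least $j$ for which the bipartite graph $G_j$ has no isolated vertex. It is classical (see \cite[Chapter~7]{Bol}) that $G_\tau$ a.a.s.\ has a perfect matching, and that
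\begin{equation}\label{eq:tau}
\Pr(\tau\le n\log n+yn)\to\exp(-2e^{-y}).
\end{equation}
Let $m_\pm=\lfloor n\log n\pm n\log\log n\rfloor$. The expected number of rows and columns that meet a loop of $G_{m_+}$ but no non-loop edge of $G_{m_-}$ is $O(\log^2n/n)$. Hence a.a.s.\ deleting the loops of $G_\tau$ gives $D_{m_*}$, and $\tau-m_*=O(\log n)$.

The distributions of $G_m$ and $G_\tau$ do not change when the columns are permuted. This symmetry was used in \cite{FKS} to show that most 1-factors have few cycles. Combined with a second moment, it counts Hamilton cycles directly.

\begin{lem}\label{lem:shuffle}
Let $d\to\infty$, and let $G$ have $n$ rows, $n$ columns, maximum degree at most $10d$, and $\per(G)\ge(d/C)^n$. Obtain a digraph $D$ by permuting the columns uniformly at random and deleting the loops. Then a.a.s.
\[
H(D)=(1+o(1))\per(G)/n,\qquad \per(D)=(1/e+o(1))\per(G).
\]
\end{lem}

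(Hamilton cycles have been compared with permanents by other means for dense matrices; see Divoux and Wang \cite{DW}.) Our main task is therefore to understand $\per(G_m)$. It is convenient to use a version that never vanishes. Put $\eps=\exp(-n^{0.03})$. Let $A_{uv}=1$ if $uv\in G$ and $A_{uv}=\eps$ otherwise, and for $G$ with equal parts let $Z(G)$ be the permanent of $A$. Thus $Z(G)$ is a sum of weights of permutations.

Call $G$ a \emph{$t$-expander} if $|N(S)|\ge2|S|$ for each subset $S$ of either part with $t\le|S|\le n/10$, and any $n/10$ rows and $n/10$ columns are joined by an edge. The following routine lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:expand}
Let $0.99\log n\le d\le n$. Put $t=\lceil n^{0.02}\rceil$ if $d\le\log^2n$, and $t=1$ otherwise.
\begin{enumerate}
\item[(1)] The random bipartite graph with edge probability $d/n$ is a $t$-expander with probability $1-n^{-\omega(1)}$.
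\item[(2)] If $G$ is a $t$-expander, then a maximum matching of $G$ misses fewer than $t$ rows. The permutations whose edges in $G$ do not form a maximum matching carry an $n^{-\omega(1)}$ fraction of $Z(G)$.
\end{enumerate}
\end{lem}

Being a $t$-expander is an increasing property. So for $m=n\log n+\omega(n)$ and for $m=\tau$, a.a.s.
\begin{equation}\label{eq:Zper}
Z(G_m)=(1+o(1))\per(G_m).
\end{equation}

The heart of the paper is the next lemma, which describes the effect of one edge on $\log Z$.

\begin{lem}\label{lem:edge}
Let $0.99\log n\le d\le n$, and let $G$ be the random bipartite graph with $n$ rows, $n$ columns and edge probability $d/n$. For a row $u$ and a column $v$, let $\partial=\log Z(G\cup\{uv\})-\log Z(G\setminus\{uv\})$. Then
\begin{enumerate}
\item[(1)] $\E\big(\partial-3/d+(\deg u+\deg v)/d^2\big)^2=O(d^{-4}+n^{-0.9}d^{-2})$;
\item[(2)] $\E\partial=\lambda(d)+O(n^{-0.6}d^{-2})$.
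\end{enumerate}
Moreover $\lambda(s)+\log(1-1/s)=s^{-3}+O(s^{-7/2})$ as $s\to\infty$.
\end{lem}

Integrating (2) gives the mean of $\log Z$. Part (1) shows that the fluctuations of $\log Z(G_m)$ come from $Q(G_m)$, where $Q(G)=\sum_w\binom{\deg w}2$ counts paths with two edges. We analyse $Q$ in Appendix~\ref{app}.

\begin{lem}\label{lem:Q}
Let $d=m/n\to\infty$ with $d=o(n)$, and let $W_j=Q(G_j)-\E Q(G_j)$. Then $W_m/(\sqrt n\,d)$ converges in distribution to a standard normal. For fixed $C$, also $\max_{|j-m|\le Cn}|W_j-W_m|/(\sqrt n\,d)\to0$ in probability.
\end{lem}

To prove Lemma~\ref{lem:edge} we use the vertex-deletion recursion for matchings, which goes back to Heilmann and Lieb \cite{HL} and underlies the cavity method \cite{ZM}. For perfect matchings this recursion does not contract, because it only determines ratios. We show that the ratios themselves contract in $L^q$ for $1<q\le2$. Taking $q<2$ gives an error below $n^{-1/2}$, which is what is needed to locate the centre.

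We finish by listing the tools we use.
\begin{itemize}
\item \emph{Alexandrov's inequality} (see \cite{vL}). Fix all but two rows of a nonnegative square matrix, and let $b(x,y)$ be its permanent when the other two rows are $x,y\ge0$. Then $b(x,y)^2\ge b(x,x)b(y,y)$.
\item \emph{Boccara's formula} \cite{Boc}. If $\pi\in S_n$ has cycle lengths $\ell_1,\ell_2,\dots$ and $\sigma\in S_n$ is uniform, then
\begin{equation}\label{eq:boc}
\Pr(\sigma\text{ and }\sigma\pi\text{ are both $n$-cycles})=\frac1n\int_0^1\prod_i\big((1-t)^{\ell_i}-(-t)^{\ell_i}\big)\,dt.
\end{equation}
\item \emph{The Efron--Stein inequality} \cite[Theorem~3.1]{BLM}. For a function $f$ of independent variables, $\Var f\le\frac12\sum_i\E(f-f^{(i)})^2$, where $f^{(i)}$ is obtained by resampling the $i$th variable.
\item \emph{The von Bahr--Esseen inequality} \cite{vBE}. For independent centred $Y_i$ and $1\le q\le2$, we have $\E|\sum Y_i|^q\le2\sum\E|Y_i|^q$.
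\item \emph{Chernoff bounds.} Let $\eta=10^{-3}$, and let $Y$ be binomial or Poisson. Then
\begin{equation}\label{eq:chernoff}
\Pr(Y<\eta d)\le e^{-0.96d}\ \text{ if }\E Y\ge0.97d,\qquad \Pr(Y>10d)\le e^{-13d}\ \text{ if }\E Y\le d.
\end{equation}
\end{itemize}

\section{The effect of one edge}

In this section $0.99\log n\le d\le n$, and all random graphs are bipartite with edge probability $p=d/n$. Set $K=\lceil\log n/\sqrt{\log\log n}\rceil$, so that
\[
K=o(d),\qquad C^K=n^{o(1)},\qquad (Cd^{-1/2})^K=n^{-\omega(1)}.
\]
We will delete up to $O(K)$ vertices, keeping $p$ and $\eps$ fixed. Lemmas~\ref{lem:expand}, \ref{lem:rough} and~\ref{lem:proxy} hold uniformly for parts of size $n-O(K)$, and we write $n$ for the size when the difference plays no role.

A quantity is \emph{negligible} if it is $O(d^{-r}n^{-0.9})$ for every fixed $r$. Both $e^{-0.95d}$ and $n^{-\omega(1)}$ are negligible, and multiplication by a fixed power of $d$ preserves this property.

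For $G$ with equal parts, a row $u$ and a column $v$, define
\[
R(u,v)=R_G(u,v)=\frac{Z(G-u-v)}{Z(G)}.
\]
The matrix with entries $A_{uv}R(u,v)$ is doubly stochastic. Let $\xi_w=\xi_w(G)$ be the fraction of $Z(G)$ carried by permutations that use a non-edge at the vertex $w$. By Lemma~\ref{lem:expand} and symmetry, $\E\xi_w\le(t-1)/n+n^{-\omega(1)}$. Thus $\E\xi_w$ is negligible.

\subsection{Bounds up to a constant factor}

\begin{lem}\label{lem:rough}
There is a constant $B_0$ such that $\Pr\big(dR(u,v)\notin[1/B_0,B_0]\big)$ is negligible.
\end{lem}

\begin{proof}
\emph{Step 1: a deterministic inequality.} For all rows $a,u$ and every column $v$,
\begin{equation}\label{eq:alex}
R(a,v)\sum_wA_{aw}R(u,w)\le2R(u,v).
\end{equation}
This is clear if $a=u$. Otherwise let $b$ be the bilinear form obtained by varying rows $u$ and $a$ of $A$. Write $\mathbf e_w$ for the unit vectors, $A_a$ for row $a$, and $y_w=b(\mathbf e_w,A_a)=Z(G)R(u,w)$. Put $S=b(A_a,A_a)=\sum_wA_{aw}y_w$. Alexandrov's inequality for $A_a$ and $\mathbf e_v/y_v+\mathbf e_w/y_w$, together with $b(\mathbf e_w,\mathbf e_w)=0$, gives $b(\mathbf e_w,\mathbf e_v)\le2y_vy_w/S$. Multiplying by $A_{uw}$ and summing over $w$ gives $Z(G)R(a,v)\le2y_vZ(G)/S$, which is \eqref{eq:alex}.

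\emph{Step 2: the rows and columns of $R$ are flat.} Call $G$ \emph{typical} if $\sum A_{uv}\le2dn$ and, for every set $U$ of at least $n/\log d$ vertices in one part, all but $n/\log d$ vertices of the other part have at least $p|U|/2$ neighbours in $U$. By the Chernoff bound and a union bound over pairs of sets, $G$ is typical with probability $1-n^{-\omega(1)}$.

Suppose $G$ is typical, $\alpha>0$ is fixed, and row $u$ of $R$ has at least $\alpha n$ entries that are at least $\theta$. By \eqref{eq:alex}, all but $o(n)$ rows $a$ satisfy
\begin{equation}\label{eq:flat}
R(a,v)\le\frac{4R(u,v)}{\alpha d\theta}\qquad\text{for all }v.
\end{equation}
Let $U=\{v:R(u,v)<c\theta\}$. Then $|U|=\sum_{v\in U}\sum_aA_{av}R(a,v)\le o(n)+8cn/\alpha$. Choosing $c=c(\alpha)>0$ small, and arguing likewise for columns, we obtain:
\begin{quote}
$(*)$ A row or column of $R$ with $\alpha n$ entries at least $\theta$ has at most $0.01n$ entries below $c(\alpha)\theta$.
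\end{quote}

Now take $\theta$ to be a median of row $u$, and $\alpha=1/2$. By \eqref{eq:flat}, $R\le8/d$ on a submatrix with $n-o(n)$ rows and at least $n/2$ columns. The sum of $A_{av}R(a,v)$ over this submatrix is at least $n/2-o(n)$. Non-edges contribute $o(n)$, and pairs with $R<1/(8d)$ contribute at most $n/4$. So at least $dn/40$ edges have $R\ge1/(8d)$. Call these edges \emph{heavy}.

\emph{Step 3: from edges to pairs.} We claim that for some constant $\alpha>0$, with negligible failure probability, at least $\alpha n^2$ entries of $R$ are at least $1/(32d)$. We expose a small set of edges in two different orders, an idea taken from Kahn's work on Shamir's problem \cite{Kahn}. Write $G=G^-\cup F$, where $G^-$ and $F$ are independent random graphs and $F$ has edge probability $p/(20n)$. Let $\Gamma$ be the set of pairs with $R_{G^-}\ge1/(16d)$.

Condition on a typical $G$ for which the claim fails. Then $F$ contains each edge of $G$ independently with probability $1/(20n)$, so a given permutation meets $F$ with probability at most $1/20$. By Markov's inequality, $Z(G^-)\ge Z(G)/2$ with probability at least $0.9$. In that case $R_{G^-}\le2R_G$, so $|\Gamma|<\alpha n^2$. Similarly, given that a heavy edge $uv$ lies in $F$, with probability at least $0.9$ we have $Z(G^--u-v)\ge Z(G-u-v)/2$, and hence $uv\in\Gamma$.

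Fix $\lceil dn/40\rceil$ heavy edges. A.a.s.\ at least $d/1000$ of them lie in $F$, while the expected number in $F\setminus\Gamma$ is at most $(1+o(1))d/8000$. So, with conditional probability at least $1/2$,
\[
|\Gamma|<\alpha n^2\quad\text{and}\quad|F\cap\Gamma|\ge d/2000.
\]
But $F$ is independent of $\Gamma$, so this event has unconditional probability at most $(100e\alpha)^{d/2000}$. For small $\alpha$ this is at most $e^{-d}$, which proves the claim.

It follows that at least $\alpha n/2$ rows of $R$ have at least $\alpha n/2$ entries that are at least $1/(32d)$. By $(*)$, each such row has at most $0.01n$ entries below $c_1/d$, for a constant $c_1>0$. So at least $0.98n$ columns have $\alpha n/4$ entries that are at least $c_1/d$. By $(*)$ again, each of these columns has $0.99n$ entries that are at least $c_2/d$, for a constant $c_2>0$.

\emph{Step 4: a given pair.} Let $G'=G-u-v$, which is independent of the edges at $u$ and $v$. Expanding along row $u$ and column $v$ gives
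\begin{equation}\label{eq:two}
\frac1{R_G(u,v)}=A_{uv}+\sum_{a\ne u,\,w\ne v}A_{av}A_{uw}R_{G'}(a,w).
\end{equation}
Apply Step 3 to $G'$ and use \eqref{eq:chernoff}. With negligible failure probability, $u$ has $\lceil\eta d\rceil$ neighbours $w$ among the columns found there, and for each of these $v$ has at least $\eta d$ neighbours $a$ with $R_{G'}(a,w)\ge c_2/d$. Then $dR_G(u,v)\le1/(c_2\eta^2)$, which is the upper bound.

For the lower bound, apply the upper bound to $G'$. By independence, the union bound over pairs $a\sim v$, $w\sim u$ costs only a factor $d^2$. So, with negligible failure probability, $R_{G'}(a,w)\le C/d$ for all these pairs, $\deg u,\deg v\le10d$, and $\xi_u+\xi_v\le1/2$. By the last condition, the terms of \eqref{eq:two} that involve only edges at $u$ and $v$ make up at least half the sum. Hence $1/R_G(u,v)\le Cd$.
\end{proof}

If one part of $G$ has one more vertex than the other, the \emph{hole vector} of $G$ is the vector $(Z(G-w))_w$, indexed by the larger part and rescaled to have median $1$. For $G$ with equal parts, the hole vector of $G-u$ is proportional to $R(u,\cdot)$. Fix $B\ge\max(B_0^2,8/\eta)$. By Lemma~\ref{lem:rough} and Markov's inequality, the median of $dR(u,\cdot)$ is at least $1/B_0$ with negligible failure probability. Therefore
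\begin{equation}\label{eq:tail}
\text{a given coordinate of the hole vector exceeds $B$ with negligible probability.}
\end{equation}

\subsection{A truncated recursion}

Let $L=2/\eta$ and $I=[1/L,20L]$. Fix a smooth function $\varphi:\mathbb R\to[1/(40L),2L]$ that equals $1/t$ for $t\in I$ and equals $1$ outside a compact set. For a vertex $v$ of any bipartite graph $G$, define
\[
z_v^0(G)=1,\qquad T_v^k(G)=\frac1d\sum_{a\sim v}z^k_a(G-v),\qquad z_v^{k+1}(G)=\varphi\big(T_v^k(G)\big).
\]
The counterpart on a random tree is
\[
\zeta^0=1,\qquad\Theta^k=\frac1d\sum_{i=1}^{\Poi(d)}\zeta_i^k,\qquad\zeta^{k+1}=\varphi(\Theta^k),
\]
where the $\zeta_i^k$ are independent copies of $\zeta^k$. Let $\|f\|$ be the maximum of $|f|,|f'|,|f''|,|f'''|$ on $[0,2L]$.

\begin{lem}\label{lem:proxy}
Let $G$ be a random graph. The following hold uniformly for $k\le K+1$.
\begin{enumerate}
\item[(a)] For $v\ne w$, we have $\E|z_v^k(G)-z_v^k(G-w)|\le n^{-1+o(1)}$. Any function of the values $z^k_v(G)$ on one part that is $(1/n)$-Lipschitz in the $\ell_1$ norm has variance at most $n^{-1+o(1)}$.
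\item[(b)] $|\E f(z_v^k(G))-\E f(\zeta^k)|\le n^{-1+o(1)}\|f\|$.
\item[(c)] Each of $T_v^k(G)$ and $\Theta^k$ lies in $I$ with probability $1-O(n^{-0.9})$.
\item[(d)] For $k\in\{2,3\}$, both $\E(z_v^k(G)-2+\deg(v)/d)^2$ and $\E(z_v^k(G)-1)^4$ are $O(d^{-2}+n^{-0.9})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\varphi$ is bounded and Lipschitz, induction on $k$ gives
\[
|z_v^k(G)-z_v^k(G-w)|\le\sum_{j=1}^k(C/d)^j\,\#\{\text{paths of length $j$ from $v$ to $w$}\}.
\]
With probability $1-O(n^{-11})$ all degrees are at most $10d$, and then the sum of the right side over $v$ is at most $C^k=n^{o(1)}$. The first claim follows by symmetry. For the second, apply the Efron--Stein inequality to the neighbourhoods of the vertices $w$ in the other part, comparing each of the two graphs with $G-w$.

(b) Let $\delta_k$ be the supremum of the left side over $\|f\|\le1$, and over the sizes of graphs that occur at depth $k$. Then $\delta_0=0$. Given $f$ with $\|f\|\le1$, put $g=f\circ\varphi$. The function $g-f(1)$ has three bounded derivatives and support in a fixed compact set. By Plancherel's theorem and Cauchy--Schwarz,
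\[
g(t)=f(1)+\int\hat g(x)e^{ixt}\,dx\qquad\text{with}\qquad\int x^2|\hat g(x)|\,dx\le C.
\]
Write $z_a=z_a^k(G-v)$, $w_a=e^{ixz_a/d}-1$ and $V=p\sum_aw_a$. The edges at $v$ are independent of $G-v$, so
\[
\E\big[e^{ixT_v^k}\mid G-v\big]=\prod_a(1+pw_a)=e^V+O(x^2/n).
\]
Here we used that $|1+pw_a|\le1$ and $\operatorname{Re}w_a\le0$. By (a), $\E|V-\E V|^2\le x^2n^{-1+o(1)}$. As $\operatorname{Re}V\le0$, Taylor's theorem gives $|\E e^V-e^{\E V}|\le x^2n^{-1+o(1)}$.

Now $e^{\E V}$ is the characteristic function of a sum $T^*$ of $\Poi(d-O(Kp))$ independent copies of $z_a/d$. Hence $|\E g(T_v^k)-\E g(T^*)|\le n^{-1+o(1)}$. Raising the Poisson mean to $d$ changes $\E g(T^*)$ by $O(K/n)$. Replacing one summand by a copy of $\zeta^k/d$ changes it by at most $C\delta_k/d$, because $x\mapsto g(s+x/d)-g(s)$ has norm at most $C/d$ for every $s$. Replacing all the summands in turn gives $\delta_{k+1}\le C\delta_k+n^{-1+o(1)}$, and (b) follows.

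(c) The variable $\Theta^k$ has mean $\E\zeta^k$ and variance $O(1/d)$. So $\Var\zeta^{k+1}=O(1/d)$, and $\E\zeta^{k+1}=1/\E\zeta^k+O(1/d)$ as long as $\E\zeta^k\in[1/2,2]$. By induction,
\begin{equation}\label{eq:zeta}
\E\zeta^k=1+O(k/d),\qquad\Var\zeta^k=O(1/d).
\end{equation}
In particular $\E(\zeta^k-1)^2=o(1)$. Apply (a), (b) and Chebyshev's inequality to the average of $(z_a-1)^2$. With probability $1-n^{-1+o(1)}$, at least $99\%$ of the $z_a$ are at least $1/2$. Since also $z_a\le2L$, the bounds \eqref{eq:chernoff} give the claim for $T_v^k$. They give the claim for $\Theta^k$ in the same way.

(d) Write $z_a=z_a^{k-1}(G-v)$ and $T=T_v^{k-1}(G)$, and let $\bar z$ be the average of the $z_a$. Put $\beta=d^{-2}+n^{-0.9}$. By (a), (b) and \eqref{eq:zeta}, we have $\E(\bar z-1)^2=O(\beta)$ and $\E(z_a-1)^2=O(1/d+\beta)$. Conditioning on $G-v$,
\[
\E(T-\deg(v)/d)^2\le\E(\bar z-1)^2+\tfrac1d\E(z_a-1)^2=O(\beta).
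\]
Given $G-v$, the variable $T$ has mean $\bar z+O(K/n)$ and fourth central moment $O(d^{-2})$. As $\bar z$ is bounded, $\E(T-1)^4=O(\beta)$. Finally use $\varphi(T)=2-T+O((T-1)^2)$ and $|\varphi(T)-1|\le C|T-1|$.
\end{proof}

\subsection{Contraction}

Let $q\in\{3/2,2\}$ and write $\tr x=\min(|x|,1)^q$. This satisfies the triangle inequality up to a constant factor. If $c,z,T\in[1/C,C]$ and $x,S\ge0$, then
\begin{equation}\label{eq:ratio}
\tr{x/S-z/T}=O\big(\tr{x-cz}+\tr{S-cT}\big),
\end{equation}
where the left side is read as $1$ if $S=0$. Indeed, either the right side is bounded below by a positive constant, or $(x,S)$ is near $(cz,cT)$, where division is Lipschitz.

\begin{lem}\label{lem:average}
Let $(x,z)$ be a random pair, where $x>0$ has median $1$ and $z\in[1/(40L),2L]$. With $(x',z')$ an independent copy, put $\Delta=\E\tr{x/x'-z/z'}$ and $h=\Pr(x>B)$. Let $(S,T)$ be $1/d$ times the sum of a random sample of pairs, of one of two kinds:
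\begin{itemize}
\item the sample consists of $\Poi(d)$ independent copies of $(x,z)$; or
\item $(x,z)$ is uniform on a list of at most $n$ pairs, each sampled independently with probability $p$.
\end{itemize}
Then there is $c\in[1/C,C]$, depending only on the law of $(x,z)$, such that
\[
\E\tr{x-cz}\le C(\Delta+h),\qquad\E\tr{S-cT}\le C(d^{1-q}\Delta+dh).
\]
\end{lem}

\begin{proof}
Let $\bar x=\min(x,B)$ and $c=\E\bar x/\E z$. When $x,x'\le B$, the quantity $\bar xz'-\bar x'z$ is bounded and equals $x'z'(x/x'-z/z')$. Also
\[
\bar x-cz=\frac{\E[\bar xz'-\bar x'z\mid x,z]}{\E z}.
\]
Jensen's inequality gives $\E|\bar x-cz|^q\le C(\Delta+h)$, and the first bound follows.

Define $\bar S$ like $S$, with $\bar x$ in place of $x$. Then $\Pr(S\ne\bar S)\le dh$. Since $\bar x-cz$ has mean zero, the von Bahr--Esseen inequality gives $\E|\bar S-cT|^q\le Cd^{1-q}\,\E|\bar x-cz|^q$. (For a list, first centre the sampling indicators, which does not change the sum.)
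\end{proof}

\begin{lem}\label{lem:compare}
Let $G$ be the random graph with $n$ rows and $n$ columns, and let $k\le K$. Then
\[
\E\tr{dR(u,v)-z_v^k(G-u)\,z_u^{k+1}(G)}=O\big((Cd^{1-q})^k+n^{-0.9}\big).
\]
\end{lem}

\begin{proof}
Let $J$ be a random graph whose parts have sizes $j$ and $j-1$, where $j=n-O(K)$. Let $y$ be its hole vector. For distinct $v,v'$ in the larger part, put
\[
\Delta_k(j)=\E\tr{\frac{y_v}{y_{v'}}-\frac{z_v^k(J)}{z_{v'}^k(J)}}.
\]
We claim that
\begin{equation}\label{eq:contract}
\Delta_{k+1}(j)\le Cd^{1-q}\Delta_k(j-1)+O(n^{-0.9}).
\end{equation}
Let $J'=J-v-v'$. Its parts have sizes $j-2$ and $j-1$, and it is independent of the edges at $v$ and $v'$. Let $x$ be its hole vector and $z_a=z_a^k(J')$. Put
\[
(S,T)=\frac1d\sum_{a\sim v}(x_a,z_a),\qquad(S',T')=\frac1d\sum_{a\sim v'}(x_a,z_a).
\]
Expand $Z(J-v)$ along $v'$, and $Z(J-v')$ along $v$. When $S,S'>0$, this gives
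\[
\frac{y_v}{y_{v'}}=\frac{\sum_aA_{av'}x_a}{\sum_aA_{av}x_a}=\frac{1-\xi_v(J-v')}{1-\xi_{v'}(J-v)}\cdot\frac{S'}S.
\]
Both $\xi$-terms have negligible expectation. On the other hand, $\varphi(T)=z_v^{k+1}(J-v')$ and $\varphi(T')=z_{v'}^{k+1}(J-v)$. So Lemma~\ref{lem:proxy}(a) and (c) give
\[
\E\tr{\frac{z_v^{k+1}(J)}{z_{v'}^{k+1}(J)}-\frac{T'}T}=O(n^{-0.9}),
\]
and $T,T'\in I$ with probability $1-O(n^{-0.9})$.

Condition on $J'$ and apply Lemma~\ref{lem:average} to the list of pairs $(x_a,z_a)$. The same $c$ serves for both samples. Over the choice of $J'$, we have $\E\Delta\le\Delta_k(j-1)$, and $d\,\E h$ is negligible by \eqref{eq:tail}. Now \eqref{eq:ratio} proves \eqref{eq:contract}. As $\Delta_0\le1$, we conclude that $\Delta_k(n)\le(Cd^{1-q})^k+O(n^{-0.9})$.

Finally, let $x$ be the hole vector of $G-u$, let $z_a=z_a^k(G-u)$, and form $(S,T)$ from the neighbours of $u$. Then $dR(u,v)=(1-\xi_u)x_v/S$ when $S>0$, and $z_u^{k+1}(G)=1/T$ when $T\in I$. By symmetry we may average over $v$. Both bounds of Lemma~\ref{lem:average}, together with \eqref{eq:ratio}, now give the result.
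\end{proof}

The same argument applies on the tree. Put
\[
\psi(x)=\log(1+x)-\frac x{1+x},\qquad\Psi=\E\,\psi(\zeta^K\zeta^{K+1}/d),
\]
where $\zeta^K$ and $\zeta^{K+1}$ are independent. Note that $0\le\psi'(x)\le x$ for $x\ge0$.

\begin{lem}\label{lem:tree}
$\lambda(d)=1/d+\Psi+O(n^{-0.6}d^{-2})$.
\end{lem}

\begin{proof}
Take $s=d$ in the definition of $X^{(k)}$, and let $\theta_k$ be a median of $X^{(k)}$. We first show by induction that for all $k$,
\begin{equation}\label{eq:treetail}
\Pr\big(X^{(k)}\notin[\theta_k/2,2\theta_k]\big)\le d^{-1/2},\qquad\Pr\big(X^{(k)}>B\theta_k\big)\le e^{-0.95d}.
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and let $\Sigma=X_1^{(k)}+\dots+X_\kappa^{(k)}$. The number $\theta'=\E\min(X^{(k)},B\theta_k)$ lies in $[\theta_k/3,3\theta_k]$. With negligible failure probability no summand exceeds $B\theta_k$. So by Chebyshev's inequality, $\Sigma=(1\pm0.1)d\theta'$ with probability $1-O(1/d)$. This gives the first bound for $k+1$, and $\theta_{k+1}\ge1/(4d\theta_k)$. If $\Sigma<4d\theta_k/B$, then fewer than $8d/B\le\eta d$ summands are at least $\theta_k/2$. By \eqref{eq:chernoff},
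\begin{equation}\label{eq:sigma}
\Pr(\Sigma<4d\theta_k/B)\le e^{-0.96d},
\end{equation}
which gives the second bound for $k+1$.

Let $j=\lceil d\rceil-K$. Couple $X^{(j+k)}$ with $\zeta^k$ recursively, forming each pair from $\Poi(d)$ independent copies of the previous pair. The event that this Poisson variable is zero has negligible probability and can be ignored. Take $q=3/2$, and let $\Delta_k$ be the value of $\Delta$ in Lemma~\ref{lem:average} for the pair $(X^{(j+k)}/\theta_{j+k},\zeta^k)$. That lemma, \eqref{eq:ratio}, \eqref{eq:treetail} and Lemma~\ref{lem:proxy}(c) give $\Delta_{k+1}\le Cd^{-1/2}\Delta_k+O(n^{-0.9})$. So $\Delta_K=O(n^{-0.9})$.

Let $\rho_*=X_0/(X_1+\dots+X_\kappa)$, as in the definition of $\lambda(d)$. One more application of Lemma~\ref{lem:average} gives $\E\tr{d\rho_*-\zeta^K\zeta^{K+1}}=O(n^{-0.9})$, where $\zeta^K$ is coupled with $X_0$ and $\zeta^{K+1}$ with the denominator. By \eqref{eq:treetail} and \eqref{eq:sigma}, the event $\mathcal B=\{d\rho_*>B^2\}$ has negligible probability. H\"older's inequality now yields
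\[
\E[\psi(\rho_*);\mathcal B^c]=\Psi+O(n^{-0.6}d^{-2}).
\]
To handle $\mathcal B$, note that $\E X^{(k+1)}\le\E(1/X^{(k)})$ and $\E(1/X^{(k+1)})\le(d+1)\E X^{(k)}$. Hence $\E\rho_*\le\E X_0\,\E(1/X_1)\le(d+1)^{d+1}$. Splitting according to whether $\rho_*\le e^{d^2}$,
\[
\E[\psi(\rho_*);\mathcal B]\le(d^2+1)\big(\Pr(\mathcal B)+e^{-d^2}\E\rho_*\big),
\]
which is negligible. Finally, by symmetry among the $X_i$, we have $\E\frac{\rho_*}{1+\rho_*}=\E\frac1{\kappa+1}=1/d+O(e^{-d})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $\rho=R(u,v)/(1-A_{uv}R(u,v))$. This does not depend on $A_{uv}$, and
\[
\partial=\log(1+\rho)-\log(1+\eps\rho)\in[0,n^{0.03}].
\]
Let $\mathcal G$ be the event $dR(u,v)\le B_0$. Its complement has negligible probability, so it contributes $O(n^{-0.8}d^{-4})$ to each expectation below. On $\mathcal G$ we have $\rho=O(1/d)$ and $d\rho=dR(u,v)+O(A_{uv}/d)$. Put $\rho_k=z_v^k(G-u)z_u^{k+1}(G)/d$. By Lemma~\ref{lem:compare},
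\begin{equation}\label{eq:rho}
\E\big[|d\rho-d\rho_k|^q;\mathcal G\big]=O\big((Cd^{1-q})^k+n^{-0.9}\big).
\end{equation}

For (1), take $k=q=2$. On $\mathcal G$ we have $\partial=\rho+O(d^{-2})$. By Lemma~\ref{lem:proxy}(d) and the identity $ab=a+b-1+(a-1)(b-1)$, the difference between $d\rho_2$ and $3-(\deg u+\deg v)/d$ has mean square $O(d^{-2}+n^{-0.9})$. Together with \eqref{eq:rho}, this proves (1).

For (2), put $P=\rho/(1+\rho)$. This equals $R(u,v)$ when $uv\in G$, and it is independent of that event. Since $\sum_{v\sim u}R(u,v)=1-\xi_u$, we get
\begin{equation}\label{eq:P}
\E P=(1-\E\xi_u)/d.
\end{equation}
On $\mathcal G$ we have $\partial=P+\psi(\rho)+O(\eps)$. So \eqref{eq:rho}, with $k=K$ and $q=3/2$, gives
\[
\E\partial=1/d+\E\psi(\rho_K)+O(n^{-0.6}d^{-2}).
\]
Expand $\psi(x)=\sum_{j\ge2}(-1)^j(1-1/j)x^j$. In the expectation $\E\big[z_v^K(G-u)^j\,z_u^{K+1}(G)^j\big]$, we may replace the first factor by its average over $v$, and then the second by its conditional expectation given $G-u$. Both are now $(C^j/n)$-Lipschitz functions of the values $z_a^K(G-u)$. By Lemma~\ref{lem:proxy}(a) and (b), the expectation equals $\E(\zeta^K)^j\,\E(\zeta^{K+1})^j+O(C^jn^{-0.9})$. Summing over $j$ gives $\E\psi(\rho_K)=\Psi+O(n^{-0.9}d^{-2})$. Now (2) follows from Lemma~\ref{lem:tree}.

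For the last statement take $d=s$ and $n=\lceil s^{10}\rceil$. On $\mathcal G$, Taylor's theorem gives
\[
\partial=-\log(1-P)+O(\eps)=-\log(1-1/d)+\frac{P-1/d}{1-1/d}+\Big(\frac12+O(1/d)\Big)(P-1/d)^2+O(\eps).
\]
The linear term has negligible mean by \eqref{eq:P}. By (1), $P-1/d$ equals $(2d-\deg u-\deg v)/d^2$ up to an error of mean square $O(d^{-4})$. Hence $\E(P-1/d)^2=2d^{-3}+O(d^{-7/2})$, and (2) completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:clt} and \ref{thm:per}}

The estimate for $\gamma$ in Theorem~\ref{thm:clt} follows by integrating the last statement of Lemma~\ref{lem:edge}. Next we estimate $Z(G_m)$. Let $\nu_m=\E\per(G_m)=n!\,(m)_n/(n^2)_n$, and recall $W_m$ from Lemma~\ref{lem:Q}.

\begin{lem}\label{lem:Z}
Let $0.99n\log n\le m\le N$ and $d=m/n$. Then
\[
\E\big|\log Z(G_m)-\log\nu_m+n\gamma(d)+W_m/d^2\big|=O\big(n^{1/2}d^{-3/2}+n^{0.05}d^{-1/2}+n^{0.4}d^{-1}\big).
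\]
In particular, the left side is $o(\sqrt n/d)$ if $d=O(\sqrt n)$.
\end{lem}

\begin{proof}
Let $p=d/n$, and write $\E_p$ for expectation in the binomial model with edge probability $p$. The derivative of $\E_p\log Z$ with respect to $p$ is $n^2\E_p\partial$, and $Z=n!$ when $p=1$. So Lemma~\ref{lem:edge}(2) gives
\[
\E_p\log Z=\log n!-n\int_d^n\lambda(s)\,ds+O(n^{0.4}/d).
\]
On the other hand,
\[
\log\nu_m=\log n!+\sum_{j=m+1}^{n^2}\log(1-n/j)=\log n!+n\int_d^n\log(1-1/s)\,ds+O(1/d).
\]
As $n\gamma(n)=O(1/n)$, we obtain
\begin{equation}\label{eq:mean}
\E_p\log Z=\log\nu_m-n\gamma(d)+O(n^{0.4}/d).
\end{equation}

Let $g(G)=\log Z(G)-3|G|/d+Q(G)/d^2$, where $|G|$ is the number of edges. Let $\partial g=g(G\cup\{uv\})-g(G\setminus\{uv\})$. By Lemma~\ref{lem:edge}(1), $\E_p(\partial g)^2=O(\beta^2)$, where $\beta=d^{-2}+n^{-0.45}d^{-1}$. Let $M\sim\Bin(n^2,p)$ be independent of the process, so that $G_M$ is the binomial random graph. The Efron--Stein inequality gives $\E|g(G_M)-\E_pg|=O(\sqrt m\,\beta)$.

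To pass from $M$ to $m$, put $b_j=\E|g(G_{j+1})-g(G_j)|$, and let $M'\sim\Bin(n^2-1,p)$. Then $\E_p|\partial g|=\sum_j\Pr(M'=j)b_j$. The law of $M'$ is log-concave and gives mass $\Omega(1/\sqrt m)$ to both $m-1$ and $m$. Hence $\Pr(M'\ge j)\le C\sqrt m\Pr(M'=j)$ for $j\ge m$, and $\Pr(M'\le j)\le C\sqrt m\Pr(M'=j)$ for $j<m$. Coupling so that $M'\le M\le M'+1$, we find
\[
\E|g(G_M)-g(G_m)|\le\sum_{j\ge m}\Pr(M>j)b_j+\sum_{j<m}\Pr(M\le j)b_j\le C\sqrt m\,\E_p|\partial g|.
\]
Thus $\E|g(G_m)-\E_pg|=O(\sqrt m\,\beta)$. Since $\E_p|G|=m$ and $\E_pQ=\E Q(G_m)+O(d)$, the lemma follows from \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Let $M,M'$ be independent uniformly random perfect matchings of $G$, viewed as permutations, and let $\pi=M^{-1}M'$. For fixed $0<\delta<1/2$, the probability that $M$ and $M'$ share more than $\delta n$ edges is at most
\begin{equation}\label{eq:overlap}
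2^n(10d)^{(1-\delta)n}(C/d)^n=o(1/n).
\end{equation}
By Hadamard's inequality, the biadjacency matrix of $G$ has determinant at most $(10d)^{n/2}$ in absolute value. Hence
\begin{equation}\label{eq:sign}
\E\sgn\pi=(\det G/\per G)^2=o(1).
\end{equation}

Let $\sigma$ be the random permutation of the columns. Then $H(D)$ counts the perfect matchings $M$ for which $\sigma M$ is an $n$-cycle, so $\E H(D)=\per(G)/n$. Also $\sigma M'=(\sigma M)\pi$, so $\E H(D)^2/\per(G)^2$ is the average over $\pi$ of the probability in \eqref{eq:boc}.

The substitution $t\mapsto1-t$ multiplies the integrand in \eqref{eq:boc} by $\sgn\pi$. Each fixed point of $\pi$ contributes a factor $1$. For $\ell\ge2$ and $0\le t\le1/2$,
\[
0\le(1-t)^\ell-(-t)^\ell\le\big((1-t)^2+t^2\big)^{\ell/2}\le e^{-\ell t(1-t)}.
\]
So if $\pi$ has at most $\delta n$ fixed points, the probability in \eqref{eq:boc} is at most
\[
\frac{1+\sgn\pi}n\int_0^{1/2}e^{-(1-\delta)nt(1-t)}\,dt=\frac{1+\sgn\pi}{n^2}\cdot\frac{1+o(1)}{1-\delta}.
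\]
For any $\pi$ it is at most $1/n$. By \eqref{eq:overlap} and \eqref{eq:sign}, and since $\delta$ is arbitrary, $\E H(D)^2\le(1+o(1))(\E H(D))^2$. Chebyshev's inequality gives the first claim.

Similarly, $\per(D)$ counts the $M$ for which $\sigma M$ has no fixed point, an event of probability $1/e+o(1)$. If $M$ and $M'$ share $j$ edges, then the two events together say that $\sigma$ avoids $2n-j$ cells, with at most two in each row and column. By the method of factorial moments, this has probability $e^{-2+j/n}+o(1)$. The second claim follows from \eqref{eq:overlap} and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Suppose first that $m=n\log n+\omega(n)$, and let $d=m/n$. A.a.s.\ $G_m$ and $D_m$ have maximum degree at most $10d$, and then $W_m=O(nd^2)$. Since $\log\nu_m=n\log d-O(n)$, Lemma~\ref{lem:Z} and \eqref{eq:Zper} show that a.a.s.\ $\per(G_m)\ge(d/C)^n$. The same holds for $G_\tau$ with $d=\log n$, because a.a.s.\ $Z(G_\tau)\ge Z(G_{m_-})$. So Lemma~\ref{lem:shuffle} applies to both graphs. For $G_\tau$ it gives, a.a.s.,
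\begin{equation}\label{eq:hit}
H(D_{m_*})=(1+o(1))\per(G_\tau)/n,\qquad\per(D_{m_*})=(1/e+o(1))\per(G_\tau).
\end{equation}
This is the hitting-time statement.

For $G_m$, it gives the corresponding estimates for $D_{m-\ell}$, where $\ell$ is the number of loops of $G_m$. In particular, a.a.s.\ $H(D_m)\ge H(D_{m-\ell})\ge(d/C)^n$. The variable $\ell$ is independent of the loopless process, and a.a.s.\ $\ell=(1+o(1))d$. Given $D_m$ and such an $\ell$, the digraph $D_{m-\ell}$ arises by deleting $\ell$ uniformly random edges. A given set of $j\le2n$ edges survives with probability $e^{-j/n}+o(1)$. The bound \eqref{eq:overlap} applies both to pairs of Hamilton cycles and to pairs of 1-factors of $D_m$. So by Chebyshev's inequality, a.a.s.\ a $1/e+o(1)$ fraction of each family survives. Hence a.a.s.
\begin{equation}\label{eq:fixed}
H(D_m)=(e+o(1))\per(G_m)/n,\qquad\per(D_m)=(1+o(1))\per(G_m).\qedhere
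\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We have $\mu_m/\nu_m=(n^2)_n/(n(N)_n)=(e+o(1))/n$. So for deterministic $m$, \eqref{eq:Zper} and \eqref{eq:fixed} give, a.a.s.,
\[
\log H(D_m)-\log\mu_m=\log Z(G_m)-\log\nu_m+o(1).
\]
Since $\sqrt n/d=\Omega(1)$, the result follows from Lemmas~\ref{lem:Z} and~\ref{lem:Q}.

Now consider the hitting time, and put $\sigma_*=\sqrt n/\log n$. Fix $\delta,C>0$. Let $\mathcal B_j$ be the event that the expression inside the expectation in Lemma~\ref{lem:Z} exceeds $\delta\sigma_*$ for $m=j$. This event depends only on $G_j$. It has probability $o(1)$, uniformly for $|j-n\log n|\le Cn$. In order that $\tau=j+1$, the graph $G_j$ must have an isolated vertex and the next edge must meet it. So $\Pr(\tau=j+1\mid G_j)\le2/n$, and
\[
\sum_{|j-n\log n|\le Cn}\Pr(\mathcal B_j\text{ and }\tau=j+1)\le5C\max_j\Pr(\mathcal B_j)=o(1).
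\]
By \eqref{eq:tau}, and as $C$ is arbitrary, a.a.s.\ $\mathcal B_{\tau-1}$ fails. By \eqref{eq:tau} and Lemma~\ref{lem:Q}, $W_{\tau-1}/(\sqrt n\log n)$ is asymptotically standard normal. As $\delta$ is arbitrary, so is
\[
\big(\log Z(G_{\tau-1})-\log\nu_{\tau-1}+n\gamma((\tau-1)/n)\big)/\sigma_*.
\]
Adding one edge changes $\log Z$ by at most $n^{0.03}$. So by \eqref{eq:Zper} and \eqref{eq:hit}, a.a.s.\ $\log H(D_{m_*})=\log Z(G_{\tau-1})+O(n^{0.03})$. Finally, a.a.s.\ $\tau-m_*=O(\log n)$, so replacing $\log\nu_{\tau-1}-n\gamma((\tau-1)/n)$ by $\log\mu_{m_*}-n\gamma(m_*/n)$ costs $O(\log n)$. Both errors are $o(\sigma_*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
For $d=m/n=(1+o(1))\log n$, we have $\log\mu_m=n\log(d/e)-n/(2d)+O(n/d^2)$. Write $m_*/n=\log n+Y$. By Theorem~\ref{thm:clt}, a.a.s.
\[
\log H(D_{m_*})=n\log\frac{\log n}e+\frac n{\log n}\Big(Y-\frac12+o(1)\Big).
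\]
The limiting distribution of $Y$ is given by \eqref{eq:tau}.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:expand} and \ref{lem:Q}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
(1) Let $p=d/n$. The expected number of $j$-sets $S$ in one part with $|N(S)|<2j$ is at most
\[
\binom nj\sum_{i<2j}\frac{(jd)^i}{i!}(1-p)^{j(n-2j)}\le\Big(\frac{Cnd^2}j\,e^{-d(1-2j/n)}\Big)^j.
\]
Let $t\le j\le n/10$. If $d\le\log^2n$, the base is at most $n^{-0.01+o(1)}$, as one sees by treating $j\le n^{0.9}$ and $j>n^{0.9}$ separately. If $d>\log^2n$, it is at most $e^{-0.7d}$. In both cases the sum over $j$ is $n^{-\omega(1)}$. The condition on pairs of large sets fails with probability at most $4^ne^{-dn/100}$.

(2) Suppose that a maximum matching misses at least $t$ rows. By the defect form of Hall's theorem, some set $S$ of rows has $|N(S)|\le|S|-t$, and expansion forces $|S|>n/10$. The set $S'$ of columns outside $N(S)$ then satisfies $t\le|S'|<n/10$ and $|N(S')|\le n-|S|<|S'|$. This is a contradiction.

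Now let $\pi$ be a permutation whose edges in $G$ form a matching $M$ that is not maximum. Let $S_i$ be the set of rows reachable from an unmatched row by an $M$-alternating path of length at most $2i$. Until $N(S_i)$ contains an unmatched column, we have $|S_{i+1}|>|N(S_i)|$. We also have $|S_{i+1}|>|S_i|$, since an augmenting path exists. So within $t+O(\log n)$ steps we either find an augmenting path or reach $n/10$ rows. The same is true starting from the unmatched columns, and the two large sets are joined by an edge. In all cases there is an augmenting path of length $O(t+\log n)$.

Switch $\pi$ along this path, and pair up the leftover row and column if there are any. The new permutation uses fewer non-edges, so its weight is larger by a factor of at least $1/\eps$. Each permutation arises in this way at most $n^{O(t+\log n)}$ times. Since $\eps\, n^{O(t+\log n)}=n^{-\omega(1)}$, the claim follows.
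\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Throughout, $j\le2m$ and degrees are taken in $G_j$. If the next edge is $uv$, then $Q$ increases by $\deg u+\deg v$. Given $G_j$, this has mean
\[
\frac{\sum_w\deg(w)(n-\deg w)}{n^2-j}=\frac{2nj-2j-2Q(G_j)}{n^2-j}.
\]
Let $\chi_j$ be the increment minus its conditional mean. Then $W_{j+1}=(1-2/(n^2-j))W_j+\chi_j$, so
\[
W_j=a_j\sum_{i<j}\frac{\chi_i}{a_{i+1}},\qquad\text{where}\qquad a_j=\prod_{i<j}\Big(1-\frac2{n^2-i}\Big)=1-o(1).
\]
Each degree is hypergeometric, with mean $j/n$, variance $(1+o(1))j/n$ and fourth central moment $O(d^2)$. Hence $\E\chi_j^4=O(d^2)$, $\E\chi_j^2=O(d)$ and $\E W_j^2=O(nd^2)$.

If $uv$ were uniform among all $n^2$ pairs, the conditional variance of $\deg u+\deg v$ would be
\[
V_j=\frac1n\sum_w(\deg w-j/n)^2=\frac{2Q(G_j)+2j-2j^2/n}n.
\]
Excluding the $j=o(n^2)$ existing edges changes this by $o(d)$ in $L^1$, by Cauchy--Schwarz and the fourth moment bound. Also $\E V_j=(2+o(1))j/n$ and $\Var V_j=O(d^2/n)$. Therefore
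\[
\frac1{nd^2}\sum_{j<m}\E[\chi_j^2\mid G_j]\to1\ \text{ in }L^1,\qquad\frac1{(nd^2)^2}\sum_{j<m}\E\chi_j^4\to0.
\]
These are the variance and Lyapunov conditions of the martingale central limit theorem \cite[Corollary~3.1]{HH}, which gives the first claim. Over a window of $O(n)$ steps the martingale gains variance $O(nd)=o(nd^2)$, so Doob's maximal inequality gives the second.
\end{proof}

\end{document}
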